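\documentclass{llncs}

\usepackage[left=1.3in,right=1.3in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\ex}[1]{\exp^{(#1)}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eqv}{\mathrm{eq}}

\begin{document}

\title{Optimal Elementary Meta-theorems:\\ From Vertex Cover to All Hereditary Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Lampis proved that MSO sentences with $q$ quantifiers can be decided on graphs
of vertex cover $k$ with parameter dependence $2^{2^{O(k+q)}}$, and FO sentences
with singly exponential dependence. Elementary bounds have since been found for
several larger families of graphs.

We determine the best elementary bound for MSO on every hereditary class. To
each infinite hereditary class of bounded shrub-depth we assign two integers
$h$ and $c$. Under the ETH, the optimal dependence on the quantifier rank $q$ is
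a tower of $h+1$ exponentials with $cq\pm O(1)$ on top, and no hereditary class
of unbounded shrub-depth admits an elementary dependence. For vertex cover the
answer is $2^{\Theta(2^{k+q})}$. We also show that, on colored graphs, doubly
exponential MSO and singly exponential FO meta-theorems hold for exactly the
same hereditary classes: those obtained from graphs with components of bounded
size by boundedly many complementations.
\end{abstract}

\section{Introduction}

An algorithmic meta-theorem solves at once all problems that can be written in
some logic, provided that the input graph has a suitable structure. Its
usefulness depends on how the running time grows with the formula. For
Courcelle's theorem on monadic second-order (MSO) logic and treewidth
\cite{Cou} this growth is non-elementary, and Frick and Grohe \cite{FG} showed
that this is unavoidable under standard assumptions, already for first-order
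(FO) logic on trees.

Lampis \cite{Lam} showed that graphs of vertex cover $k$ behave much better.
Sentences with $q$ quantifiers can be decided with parameter dependence
$2^{O(kq+q\log q)}$ for FO and $2^{2^{O(k+q)}}$ for MSO, while the Exponential
Time Hypothesis (ETH) excludes $2^{2^{o(k+q)}}$. His algorithms apply more
generally to bounded neighborhood diversity. Lampis and Mitsou \cite{LM}
obtained singly and doubly exponential bounds for vertex integrity. Gajarsk\'y
and Hlin\v{e}n\'y \cite{GH} proved that on classes of shrub-depth $d$ an MSO
sentence $\phi$ can be decided with dependence $\ex{d+1}(O(|\phi|^2))$, where
$\ex{0}(x)=x$ and $\ex{i+1}(x)=2^{\ex{i}(x)}$. In a different direction,
Lokshtanov et al.\ \cite{LPSXZ} recently gave nearly tight bounds for treewidth
in terms of the quantifier blocks of the formula.

The known lower bounds concern particular classes. Lampis \cite{Lam14} showed
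that $d+1$ exponentials are needed on all colored trees of depth $d$ under the
ETH, and that paths admit no elementary bound unless E=NE. M\"ahlmann
\cite{Mah} found the induced subgraphs that cause unbounded shrub-depth. As
Jedelsk\'y \cite{Jed} notes, these transfer the lower bound for paths to a
hereditary class if they can be computed efficiently. This leaves open how far
the bounds for vertex cover extend, and what the right bound is for a given
class.

We answer both questions for hereditary classes, that is, classes closed under
induced subgraphs. Every class of bounded shrub-depth has a \emph{shape}
$(h,c)$: its graphs are described by trees of depth $h$ with at most $c$
vertices in each leaf, and the pair is lexicographically least. Let $\C$ be an
infinite hereditary class, let $q$ denote quantifier rank, and assume the ETH
for the lower bounds. We prove the following.

\begin{itemize}
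\item If $\C$ has shape $(h,c)$, then there is a constant $C$ such that MSO can
be decided on $\C$ with dependence
\[ \ex{h+1}(cq+C)\qquad\mbox{but not}\qquad \ex{h+1}(cq-C). \]
Every pair of positive integers occurs as a shape. If $\C$ has unbounded
shrub-depth, no elementary dependence is possible (Theorem~\ref{thm:main}).

\item For vertex cover $k$ the optimal dependence is $2^{\Theta(2^{k+q})}$. For
neighborhood diversity $w$ we obtain $2^{O(w2^q)}$, whereas no hereditary class
of unbounded neighborhood diversity admits $2^{o(4^q)}$.

\item On colored graphs from $\C$, MSO can be decided with doubly exponential
dependence on $|\phi|$ if and only if FO can be decided with singly exponential
dependence, if and only if $\C$ has shape $(1,c)$ for some $c$
(Corollary~\ref{cor:frontier}).
\end{itemize}

The lower bounds hold for every individual class, and we do not even assume
that the class is decidable. They have versions for short sentences on
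uncolored graphs, under assumptions about exponential time. In particular, if
EXP$\neq$NEXP then a hereditary class admits an elementary dependence on
$|\phi|$ exactly when its shrub-depth is bounded. The upper bound makes the top
of the tower of \cite{GH} linear. For $c\ge2$ it also removes one exponential,
since such a class has shrub-depth $h+1$.

Our algorithms refine the pruning arguments of \cite{Lam,GH,LM}. The main work
is on the other side: a hereditary class of shape $(h,c)$ contains explicit
graphs in which a complete tree of depth $h$, with $c$ vertices in each leaf,
is definable. Each set quantifier then writes $c$ bits on a leaf, which explains
the term $cq$. The closest structural result is that of Ganian et al.\
\cite{GHNOO}, who determined the lower levels of the MSO transduction
hierarchy. Transductions may copy vertices, so that hierarchy does not see $c$.

\section{Definitions and Preliminaries}

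\subsection{Model Checking, FO and MSO logic}

Graphs are simple, and finite unless we say otherwise. A class is infinite if it
has infinitely many non-isomorphic members. A colored graph comes with a list
of vertex sets, its colors, which formulas may use as unary predicates. MSO
quantifies over vertices and vertex sets. We write $n$ for the number of
vertices, $q$ for the quantifier rank of $\phi$, and $t$ for the number of
colors in $\phi$. In the length $|\phi|$ every variable or color counts as one
symbol. Logarithms are binary, $\log^{(h)}$ is the inverse of $\ex{h}$, and
$[m]=\{1,\dots,m\}$.

Model checking on $\C$ has \emph{dependence} $g$ if some algorithm decides
$G\models\phi$ in time $g\cdot(n+|\phi|)^{O(1)}$ whenever the underlying graph
of $G$ is in $\C$. Nothing is required on other inputs. Constants may depend
on $\C$.

The ETH \cite{IP} says that for some $\delta>0$, 3-SAT with $\ell$ variables
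cannot be solved in time $O(2^{\delta\ell})$. It implies FPT$\neq$W[1]. If
EXP$\neq$NEXP then, by padding, some unary language in NP cannot be decided in
time $2^{(\log\ell)^{O(1)}}$ on inputs of length $\ell$. In
Theorem~\ref{thm:short}(b), and only there, we use the following stronger and
less standard hypothesis.

\begin{itemize}
\item[(U)] For some $\delta>0$, some unary language in NP cannot be decided in
time $O(2^{\ell^\delta})$.
\end{itemize}

\subsection{Models and Shapes}

\begin{definition}
Let $h,c,m\ge1$. An \emph{$(h,c,m)$-model} of a graph $G$ consists of
\begin{itemize}
\item a rooted tree with all leaves at depth $h$,
\item a partition of $V(G)$ into \emph{blocks} of at most $c$ vertices, one for
each leaf,
\item a \emph{sort} $\lambda(v)\in[m]$ for each vertex $v$, and
\item a \emph{table} $f:[m]^2\times\{0,\dots,h-1\}\to\{0,1\}$, symmetric in its
first two arguments.
\end{itemize}
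Vertices $u,v$ in different blocks must be adjacent exactly when
$f(\lambda(u),\lambda(v),i)=1$, where $i$ is the depth of the lowest common
ancestor of their leaves. Edges inside a block are arbitrary.
\end{definition}

For $c=1$ these are the tree-models of \cite{GHNOO}, and for general $c$ they
are essentially the copied tree-models of that paper. A class has \emph{bounded
shrub-depth} if all its graphs have $(h,1,m)$-models for some fixed $h,m$. Such
a class has bounded clique-width and is well-quasi-ordered by the induced
subgraph relation \cite{GHNOO}. An $(h,c,m)$-model yields an
$(h+1,1,mc2^c)$-model: give every vertex its own leaf, and add to its sort its
position in its block and the positions of its neighbors there.

\begin{definition}
The \emph{shape} of a class of bounded shrub-depth is the lexicographically
least pair $(h,c)$ such that, for some $m$, all its graphs have
$(h,c,m)$-models.
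\end{definition}

A graph has a $(1,1,w)$-model exactly when its neighborhood diversity is at most
$w$. An optimal such model can be found in polynomial time, and $w\le2^k+k$ for
vertex cover $k$ \cite{Lam}. Graphs with $(1,c,m)$-models arise from graphs with
components of order at most $c$ by complementing the edges between, or inside,
some of $m$ parts. Classes of this kind include those of bounded vertex
integrity, and are familiar from the enumeration of hereditary properties
\cite{BBW}.

\begin{lemma}\label{lem:find}
For fixed $h,c,m$, an $(h,c,m)$-model of a graph that has one can be found in
polynomial time.
\end{lemma}

\begin{proof}
Try all tables $f$. Given $\lambda$, let $\approx_0$ relate all vertices. Let
$\approx_{i+1}$ be the equivalence relation generated by the pairs of distinct
vertices $u\approx_iv$ whose adjacency differs from
$f(\lambda(u),\lambda(v),i)$. The classes of $\approx_0,\dots,\approx_h$ form a
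tree, which is a model if all classes of $\approx_h$ have size at most $c$.
Conversely, if some model uses $\lambda$ and $f$, then by induction
$u\approx_iv$ implies that $u,v$ have a common ancestor at depth $i$ in it, so
the size condition holds. This condition on $\lambda$ is expressed by a fixed
MSO formula. As the clique-width is bounded, a satisfying $\lambda$ can be found
in polynomial time \cite{CMR,OS}. \qed
\end{proof}

The \emph{level} of a node is $h$ minus its depth. Given positive integers
$K_0,\dots,K_{h-1}$, called thresholds, we define types in a model of a colored
graph. The \emph{type} of a leaf is the isomorphism type of the graph induced by
its block, with sorts and colors. With $t$ colors there are at most $B2^{ct}$
such types, where
\[ B=c\,2^{\binom c2}m^c. \]
The type of a node of level $j+1$ lists the number of its children of each type,
truncated at $K_j$. The type of a model is that of its root. To \emph{prune} a
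model, proceed from the leaves up and keep, at each node of level $j+1$, only
$K_j$ children of any type that occurs more often. This takes polynomial time
and preserves the type. A pruned model is determined up to isomorphism by its
type and table.

\begin{lemma}\label{lem:small}
If all thresholds are at least $p$, then two (possibly infinite) models with the
same type and table have the same colored induced subgraphs on at most $p$
vertices.
\end{lemma}

\begin{proof}
If nodes $x,y$ have the same type, then a subtree spanned by $x$ and at most $p$
leaves below it has an isomorphic copy rooted at $y$. Indeed, it uses at most
$p$ children of $x$. These can be matched to distinct children of $y$ of the
same types, and we apply induction on the level. \qed
\end{proof}

\section{Model checking for FO logic}

For FO logic the usual argument \cite{Lam,GH,LM} suffices. We include it because
it will turn out to reach the limit of singly exponential model checking.

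\begin{theorem}\label{thm:fo}
On colored graphs from a class of shape $(h,c)$, FO model checking has
dependence $2^{O(q(t+\log(q+1)))}$ if $h=1$, and $\ex{h}(O(|\phi|))$ if $h\ge2$.
\end{theorem}

\begin{proof}
If a node has $q+1$ children with isomorphic subtrees, deleting one of them
preserves all FO sentences of rank $q$: in the $q$-round
Ehrenfeucht--Fra\"{\i}ss\'e game, a move into an unused copy can always be
answered in an unused copy. So we find a model and prune it with all thresholds
equal to $q$. There are at most $N_j$ types of level $j$, where $N_0=B2^{ct}$
and $N_{j+1}=(q+1)^{N_j}$. At most $R=c\prod_{j<h}(qN_j)$ vertices remain, and
exhaustive evaluation has dependence $R^{O(q)}$. \qed
\end{proof}

\section{Model checking for MSO logic}

To locate the top of the tower up to an additive constant, we let the thresholds
shrink as the quantifiers are evaluated. Each quantifier adds a color and so
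increases the number of leaf types, but it also reduces how far the rest of the
formula can count.

Fix $h,c,m,q,t$ and a table, and put $Z=B2^{c(q+t)}$. For $0\le r\le q$ and
$j\ge1$ define
\begin{align*}
N_0(r)&=Z2^{-cr}, & K_0(r)&=2^{cr+1},\\
N_j(r)&=(K_{j-1}(r)+1)^{N_{j-1}(r)}, & K_j(r)&=2\prod_{0\le i<r}N_j(i).
\end{align*}
In a model with $t+q-r$ colors, the \emph{$r$-type} of a node is its type for
the thresholds $K_j(r)$. There are at most $N_j(r)$ $r$-types of level $j$.

\begin{lemma}\label{lem:extend}
Let $r\ge1$ and let $x,y$ be nodes of the same level and $r$-type. For every set
$X$ of vertices below $x$ there is a set $Y$ of vertices below $y$ such that,
with these sets as the new color, $x$ and $y$ have the same $(r-1)$-type.
\end{lemma}

\begin{proof}
For leaves, transfer $X$ by an isomorphism. Let the level be $j+1$, and put
$K=K_j(r-1)$ and $S=K_j(r)/K$. Thus $S=2^c$ if $j=0$, and $S=N_j(r-1)$
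otherwise. Fix an $r$-type $\sigma$ of level $j$. In both cases the children of
$x$ of type $\sigma$ acquire at most $S$ different $(r-1)$-types. Let
$a_1\ge\dots\ge a_S\ge0$ be their multiplicities. By induction, any child of $y$
of type $\sigma$ can be given any of these types that occurs.

If $x$ and $y$ have equally many children of type $\sigma$, reproduce the
multiplicities. Otherwise both have at least $SK$ of them, so $a_1\ge K$. For
each $i\ge2$, give the $i$-th type to $\min(a_i,K)$ children of $y$. Give the
first type to the others, of which there are at least $K$. The multiplicities
now agree after truncation at $K$, and this remains true when we sum over
$\sigma$. \qed
\end{proof}

\begin{theorem}\label{thm:mso}
Given a colored graph $G$ with an $(h,c,m)$-model and an MSO sentence $\phi$,
one can decide $G\models\phi$ in time
\[ \ex{h}\big(O(m^c2^{c(q+t)})\big)\cdot|\phi|+(n+|\phi|)^{O(1)}. \]
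Moreover, $G$ has an induced subgraph with $\ex{h-1}(O(m^c2^{c(q+t)}))$ vertices
that agrees with $G$ on all sentences of rank $q$ over these $t$ colors. The
constants depend only on $h$ and $c$.
\end{theorem}

\begin{proof}
Consider a subformula that lies under exactly $q-r$ quantifiers. Represent the
values of their variables by $q-r$ additional colors, using singletons for
vertex variables. Then its truth value depends only on the $r$-type of the
model. For atoms this is Lemma~\ref{lem:small} with $p=2$, and connectives are
immediate. For quantifiers it follows by induction from Lemma~\ref{lem:extend}.
Here $Y$ is a singleton whenever $X$ is, again by Lemma~\ref{lem:small}.

Let $M_j=\max_rN_j(r)K_j(r)$. A node of level $j+1$ in a pruned model has at
most $M_j$ children, and $N_{j+1}(r)\le2^{M_j}$. We have $M_0=2Z$ and
\[ \log M_1\le1+\sum_{r=0}^q\log N_1(r)\le1+Z\sum_{r\ge0}(cr+2)2^{-cr}\le1+6Z. \]
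For $j\ge2$ we have $\log M_j\le1+(q+1)M_{j-1}$. Since $q+1\le Z$, induction
gives $M_j\le\ex{j}(O(Z))$. So a pruned model has at most
$R=cM_0\cdots M_{h-1}\le\ex{h-1}(O(Z))$ vertices. Pruning for $r=q$ gives the
required subgraph.

Evaluate $\phi$ recursively on this pruned model. At a quantifier, try the at
most $2^R$ values of the variable and prune again for $r-1$. Store the answer
for every pair of a subformula and a type. There are at most
$|\phi|2^{M_{h-1}}$ pairs, so the time after the first pruning is
$2^{O(R)}|\phi|$. \qed
\end{proof}

\begin{corollary}\label{cor:upper}
On a class of shape $(h,c)$, MSO model checking has dependence
$\ex{h+1}(c(q+t)+O(1))$. On uncolored graphs it has dependence $2^{O(w2^q)}$ for
neighborhood diversity $w$, and $2^{O(2^{k+q})}$ for vertex cover $k$.
\end{corollary}

The detailed bound of \cite{Lam} counts vertex and set quantifiers separately,
and remains preferable when there are few set quantifiers. As a function of $q$
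our bounds are optimal, as we show next.

\section{Lower Bounds}

We first define the graphs that our reductions need. Section~\ref{sec:shape}
shows that every hereditary class contains the appropriate ones.

An \emph{$(h,c)$-frame} is a finite set $A$ of sorts with a depth $e(a)\in[h]$
for each $a\in A$, such that at least $c$ sorts have depth $h$. For an integer
$N$ put
\[ b_1=N,\qquad b_{i+1}=\lceil\log b_i\rceil,\qquad s=\lceil(\log b_h)/c\rceil. \]
Then $cs=\log^{(h)}N+O(1)$. Call $N$ \emph{large} if $b_h\ge4$. Let $W_N$ be the
set of pairs $(a,\alpha)$, where $a\in A$ and
$\alpha=(\alpha_1,\dots,\alpha_{e(a)})$ is a tuple of integers with
$0\le\alpha_i<b_i$. Write $u\sim_iv$ if $u$ and $v$ both have at least $i$
coordinates and agree on the first $i$.

\begin{definition}
A class $\C$ \emph{hosts} $(h,c)$ if there are an $(h,c)$-frame, a finite set of
\emph{host colors} that includes one for each sort, MSO formulas
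$\eta_1,\dots,\eta_h$ over them, and a polynomial-time algorithm with the
following property. For every $M$ there is an advice string of length
$(\log M)^{O(1)}$ such that, given this string and any large $N\le M$ in unary,
the algorithm outputs a colored graph $G_N$ on $W_N$ in which
\begin{itemize}
\item the underlying graph belongs to $\C$,
\item the sort colors mark the sorts, and $\eta_i$ defines $\sim_i$.
\end{itemize}
We say that $\C$ \emph{FO-hosts} $(h,c)$ if the same holds with advice of length
$O(\log M)$ and with FO formulas $\eta_i$ of length $O(\log^{(h)}N)$, which may
depend on $N$ and are output by the algorithm.
\end{definition}

The advice accounts for classes whose members are hard to find. Our reductions
try all advice strings and accept only after checking a witness, so they are
uniform.

\subsection{Encoding Numbers}

Suppose that $\C$ hosts $(h,c)$. On an uncolored graph a sentence has to guess
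the host colors. Call such a guess \emph{well-formed} if the following hold.
\begin{itemize}
\item The sort colors partition the vertices, and $\eta_i$ defines an
equivalence relation on the vertices whose sort has depth at least $i$. Its
classes are the \emph{$i$-cells}. The whole vertex set is the only $0$-cell.
\item For $i\in[h]$, every $i$-cell lies in an $(i-1)$-cell, of which it is a
\emph{child}, and every $(i-1)$-cell has a child.
\item Every $i$-cell has exactly one vertex of each sort of depth $i$.
\end{itemize}
A fixed formula expresses this, and the colors of $G_N$ are well-formed.

We use the nested binary encoding of \cite{Sto74,FG}, as do \cite{Lam,Lam14}.
Fix distinct sorts $a_1,\dots,a_c$ of depth $h$. A \emph{numbering} is a tuple
of vertex sets $X_1,\dots,X_s,Y_2,\dots,Y_h$. The \emph{value} of an $h$-cell is
the number whose $cs$ binary digits record whether its vertex of sort $a_j$ lies
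in $X_k$, for $j\in[c]$ and $k\in[s]$. For $1\le i<h$, the value of an $i$-cell
is $\sum2^x$, taken over the distinct values $x$ of those of its children that
meet $Y_{i+1}$.

In $G_N$, \emph{any assignment of values below $N$ to the $1$-cells is realized
by a numbering}. Indeed, $b_h\le2^{cs}$ and $b_i\le2^{b_{i+1}}$, so for
$i=h,\dots,2$ we can give each $i$-cell its $i$-th coordinate as value, and then
give the $1$-cells the desired values.

\begin{lemma}\label{lem:formulas}
For $i\in[h]$ there are formulas with the following meaning whenever the host
colors are well-formed.
\begin{enumerate}
\item $\val_{i,x}(u)$, for $x<N$: the $i$-cell of $u$ has value $x$. It has rank
$O(1)$ and length $(\log N)^{O(1)}$.
\item $\eqv_i(u,v)$: the value of the $i$-cell of $u$ in one numbering equals
that of the $i$-cell of $v$ in a second (possibly the same) numbering. It has
$O(1)$ quantifiers and length $O(s)$.
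\end{enumerate}
Apart from those inside the $\eta_j$, they use only vertex quantifiers.
\end{lemma}

\begin{proof}
For $i=h$, quantify over the relevant vertices of sorts $a_1,\dots,a_c$ and
inspect the $cs$ digits; $\val_{h,x}$ is false for $x\ge2^{cs}$. For $i<h$, call
a child marked if it meets $Y_{i+1}$. The formula $\val_{i,x}$ says that the
value of each marked child is the position of a digit $1$ of $x$, and that each
such position is the value of a marked child. It uses $O(\log N)$ formulas
$\val_{i+1,y}$ under $O(1)$ nested quantifiers. The formula $\eqv_i$ says that
each marked child of either cell has the value of a marked child of the other.
It uses two copies of $\eqv_{i+1}$. As $h$ is fixed, the bounds follow. \qed
\end{proof}

\begin{corollary}\label{cor:kernel}
If $\C$ hosts $(h,c)$, then for every sufficiently large $q$ some sentence of
rank at most $q$ holds in a graph of $\C$, but in no graph with fewer than
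$\ex{h}(cq-O(1))$ vertices. Hence $\C$ cannot have a shape smaller than $(h,c)$.
\end{corollary}

\begin{proof}
Take $N=\ex{h}(cs)$. A sentence of rank $s+O(1)$ says that there are well-formed
host colors and a numbering in which each of $0,\dots,N-1$ is the value of a
$1$-cell. For a class of shape $(h',c')$, Theorem~\ref{thm:mso} gives a graph
with at most $\ex{h'}(c'q+O(1))$ vertices that satisfies it. \qed
\end{proof}

We will also use that for every fixed $x\ge0$ and all sufficiently large $\ell$,
\begin{equation}\label{eq:tower}
\ex{h}(\log^{(h)}\ell-x)\le2^{-x}\ell,\qquad\mbox{and}\qquad
\ex{h}(\log^{(h)}\ell-x)\le\ell^{2^{-x}}\ \mbox{ if }h\ge2.
\end{equation}
Both follow by iterating $2^{y-x}\le2^y-x$, which holds for sufficiently large
$y$.

\subsection{Bounds for MSO under the ETH}

\begin{theorem}\label{thm:eth}
Assume the ETH and let $\C$ host $(h,c)$. There are $C,\varepsilon>0$ such that
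MSO model checking on $\C$ has
\begin{itemize}
\item[(a)] no algorithm with dependence $\ex{h+1}(cq-C)$ for uncolored graphs,
and
\item[(b)] no algorithm with dependence $\ex{h+1}(\varepsilon|\phi|)$ for
colored graphs.
\end{itemize}
For $h=1$, (a) holds even if $q$ is the total number of quantifiers.
\end{theorem}

\begin{proof}
Let $\Phi$ be a 3-CNF formula with $\ell$ variables, where $\ell$ is large and
each clause has three literals, not necessarily distinct.

(a) Put $N=2\ell$ and identify the literals with $0,\dots,N-1$. Let
$\bar u,\bar v,\bar w$ range over the $c$-tuples of vertices that have sort
colors $a_1,\dots,a_c$ and are pairwise related by $\eta_h$. If $h\ge2$, let
$\nu_x(\bar u)=\val_{1,x}(u_1)$. If $h=1$, let $\nu_x(\bar u)$ be the
quantifier-free formula saying that the $cs$ digits on $\bar u$ spell $x$. Let
$\mu_i$ be the disjunction of $\nu_x$ over the two literals of the $i$-th
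variable. Let $\phi$ quantify existentially over the host colors and a
numbering, and assert
\begin{align*}
&\exists\bar u\,\mu_1(\bar u)\ \land\
\forall\bar u\,\exists\bar v\bigwedge_{i<\ell}\big(\mu_i(\bar u)\to\mu_{i+1}(\bar v)\big)\\
&\land\ \forall\bar u\,\forall\bar v\,\forall\bar w
\bigwedge_{(x\lor y\lor z)\in\Phi}
\neg\big(\nu_{\neg x}(\bar u)\land\nu_{\neg y}(\bar v)\land\nu_{\neg z}(\bar w)\big).
\end{align*}
If $\Phi$ is satisfiable, take the colors of $G_N$ and let the values of the
$1$-cells be exactly the true literals. This shows $G_N\models\phi$. Conversely,
suppose that some guess, well-formed or not, satisfies the formula. Call $x$
present if $\nu_x$ holds for some tuple. By the first line we can choose a
present literal of every variable. By the second line this choice falsifies no
clause.

The sentence has polynomial length and rank $q=s+O(1)$. If $h=1$ it has only
$s+O(1)$ quantifiers. Thus $cq\le\log^{(h)}\ell+C_0$ for a constant $C_0$. Let
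$\delta$ be the constant of the ETH. By (\ref{eq:tower}), if $C$ is large enough
then the supposed algorithm decides $G_N\models\phi$ in time
$2^{\delta\ell/2}\ell^{O(1)}$.

Now try all advice strings for $M=N$, and stop every run of the algorithm at
this time bound. For each string, use the answers to fix the variables of $\Phi$
one at a time by adding unit clauses, and test the resulting assignment. We
never accept an unsatisfiable formula, and a correct string finds a satisfying
assignment if there is one. The total time is $2^{\delta\ell/2+o(\ell)}$,
contradicting the ETH.

(b) Let $N=O(\ell^3)$ bound the numbers of variables and clauses. Assign a
clause to each $1$-cell of $G_N$ so that all clauses are used. For $j=1,2,3$ add
as colors a numbering that gives each $1$-cell the index of the variable in its
$j$-th literal, and the union $P_j$ of the $1$-cells whose $j$-th literal is
positive. The sentence says that there are sets $S_1,S_2,S_3$ covering all
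vertices such that, for all $j,k$, no $u\in S_j\cap P_j$ and
$v\in S_k\setminus P_k$ satisfy $\eqv_1(u,v)$ for the numberings $j$ and $k$. It
holds exactly when one can choose a literal from each clause without conflict.
Its length is $O(s)=O(\log^{(h)}\ell)$, so
$\varepsilon|\phi|\le\frac12\log^{(h)}\ell$ for small $\varepsilon$. We finish
as in (a). \qed
\end{proof}

For vertex cover, the bound is also tight when $k$ grows with $q$.

\begin{theorem}\label{thm:vc}
Assume the ETH and fix a rational $\gamma\ge0$. MSO model checking on uncolored
graphs of vertex cover at most $k$ does not have dependence $2^{o(2^{k+q})}$,
even if $k=\lfloor\gamma q\rfloor$.
\end{theorem}

\begin{proof}
Given $\Phi$ with $\ell$ variables, take the least $s$ with $2^{k+s}\ge\ell$,
where $q=s+3$ and $k=\lfloor\gamma q\rfloor$. Then $2^{k+q}=O(\ell)$, and we may
assume $k<2^s$. Take vertices $z_1,\dots,z_k$ and, for every $J\subseteq[k]$,
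another $2^s$ vertices with neighborhood $\{z_j:j\in J\}$. Sets $X_1,\dots,X_s$
give each vertex $u$ a number $X(u)<2^s$. Index the variables of $\Phi$ by
distinct pairs $(J,x)$ with $x<2^s$. Replace the variable $(J,x)$ by
\[ \exists u\,\Big(u\in S\land X(u)=x\land
\bigwedge_{j\in J}\zeta_j(u)\land\bigwedge_{j\in[k]\setminus J}\neg\zeta_j(u)\Big), \]
where $\zeta_j(u)=\exists z\,(E(u,z)\land X(z)=j)$, and prefix the result with
$\exists X_1\dots\exists X_s\exists S$. If this sentence holds, then $\Phi$ is
satisfiable. Conversely, give $z_j$ the number $j$ and number each group of
$2^s$ vertices bijectively. Then a suitable $S$ outside the cover produces any
truth assignment. The sentence has rank at most $q$ and polynomial length, so
the supposed algorithm solves 3-SAT in time $2^{o(\ell)}$. \qed
\end{proof}

\subsection{Short Sentences on Uncolored Graphs}

Theorem~\ref{thm:eth} stores the instance either in a long sentence or in the
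colors. We can avoid both by storing it in the number of vertices, as
\cite{Lam14} does for paths.

\begin{theorem}\label{thm:short}
Let $\C$ host $(h,c)$ with $h\ge2$, and consider MSO model checking on uncolored
graphs from $\C$.
\begin{itemize}
\item[(a)] If EXP$\neq$NEXP, neither dependence $2^{2^{O(|\phi|)}}$ nor
$\ex{h-1}(O(|\phi|))$ is possible.
\item[(b)] Under (U), there are $C,\varepsilon>0$ such that neither
$\ex{h+1}(\varepsilon|\phi|)$ nor $\ex{h+1}(cq-C)$ is possible, even if $q$ is
the total number of quantifiers.
\end{itemize}
\end{theorem}

\begin{proof}
Let $U$ be a unary language in NP, with witnesses of a fixed polynomial length.
Let $U'$ be the set of Cantor codes $z$ of the pairs $(\ell,i)$ such that
$1^\ell\in U$ and the $i$-th bit of its lexicographically first witness is $1$.
Written in unary, $U'$ lies in the polynomial hierarchy. Second-order logic
captures this hierarchy \cite{Fag,Sto76}, so some second-order sentence $\theta$
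over the empty vocabulary holds in a set of size $z$ exactly when $z\in U'$. We
may assume that all its relation variables have the same arity $k\ge1$. Put
$N=z^k$. We construct a sentence $\phi$ with $s+O(1)$ quantifiers and length
$O(s)$ that holds in the uncolored graph $G_N$ exactly when $z\in U'$.

\smallskip\noindent\emph{Recovering $N$.}
The sentence guesses well-formed host colors and a numbering, and checks the
following for every $i\in[h]$.
\begin{enumerate}
\item Sibling $i$-cells have distinct values. An $i$-cell of value $x>0$ has a
sibling of value $x-1$. All $(i-1)$-cells have the same set of values among
their children.
\item If $i<h$, then for some $i$-cell the child of largest value meets
$Y_{i+1}$.
\end{enumerate}
The colors of $G_N$ pass this test when each cell has its last coordinate as
value.

To express the test we need, besides $\eqv_i$, the successor relation on values.
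For binary strings of equal length, $y=x+1$ holds exactly when $x$ is not all
ones, the lowest digits differ, and the digits in any position $p+1$ differ if
and only if $x$ has $1$ and $y$ has $0$ in position $p$. For $i=h$ this is a
condition of length $O(s)$. For $i<h$, given condition 1 for $i+1$, the
positions are the children, and we compare them using equality and successor for
$i+1$. So the test has $O(1)$ quantifiers and length $O(s)$.

Consider any guess that passes. By condition 1 there are $b'_i\ge1$ such that
the children of every $(i-1)$-cell have the values $0,\dots,b'_i-1$, once each.
By condition 2, $2^{b'_{i+1}-1}<b'_i\le2^{b'_{i+1}}$, so
$b'_{i+1}=\lceil\log b'_i\rceil$. By well-formedness the number of vertices is
$\sum_{a\in A}\prod_{i\le e(a)}b'_i$. This is strictly increasing in $b'_1$ and
equals $|W_N|$, so $b'_1=N$.

\smallskip\noindent\emph{Simulating $\theta$.}
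Replacing $Y_2$ by another set gives every $1$-cell a second value. Such a set
represents a function $\pi$ on the $1$-cells if the second value of each $u$ is
the first value of $\pi(u)$. Every function can be represented, and
$\pi(u)=v$ is expressed by $\eqv_1$. The sentence guesses a set $D$ of $1$-cells
and $k$ such functions, and checks that $(\pi_1,\dots,\pi_k)$ is a bijection
from the $1$-cells onto $D^k$. This is possible, and it forces $|D|=z$. Finally
it evaluates $\theta$ on $D$. A relation variable $R$ becomes a set variable,
and $R(x_1,\dots,x_k)$ becomes $\exists u\in R\,\bigwedge_j\pi_j(u)=x_j$. Here
cells are represented by their vertices and equality by $\eta_1$.

\smallskip\noindent\emph{Running time.}
To decide $1^\ell\in U$, let $M=\ell^{O(1)}$ bound $N$ for all bit positions
$i$. For each advice string for $M$, compute all bits with the supposed
algorithm, stopped at its time bound, and test the resulting witness. As
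$h\ge2$, all sentences used satisfy $cq\le\log^{(h)}\ell+O(1)$ and
$|\phi|=O(\log^{(h)}\ell)$. An algorithm as in (a) therefore decides $U$ in time
$2^{(\log\ell)^{O(1)}}$. For (b), take $U$ and $\delta$ from (U). By
(\ref{eq:tower}), the time is $O(2^{\ell^\delta})$ if $C$ is large enough, or
$\varepsilon$ small enough. \qed
\end{proof}

Some assumption about exponential time is needed here. For $h=2$ and $t=0$, the
$q$-type of a model can be written with $2^{O(q)}$ bits, and $\phi$ can be
evaluated from it in space $2^{2^{O(|\phi|)}}$. So if EXP=EXPSPACE, then by
padding every class of shape $(2,c)$ has dependence $2^{2^{O(|\phi|)}}$ on
uncolored graphs.

\subsection{Bounds for FO}

\begin{theorem}\label{thm:folower}
Let $\C$ FO-host $(h,1)$. If FPT$\neq$W[1], then for some $\varepsilon>0$, FO
model checking on colored graphs from $\C$ does not have dependence
$\ex{h}(\varepsilon|\phi|)$.
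\end{theorem}

\begin{proof}
We look for a clique of size $k\ge2$ in a graph $H$ on $\{0,\dots,\ell-1\}$ with
at least one edge. Put $N=\ell^2$. Add two numberings to $G_N$ as colors, so that
the pairs of values of the $1$-cells are exactly the ordered pairs of adjacent
vertices of $H$. The sentence says that there are $k$ distinct vertices such
that, for any two distinct ones $u,v$ among them, some $1$-cell carries the pair
formed by the first values of $u$ and $v$. It holds exactly when $H$ has a
$k$-clique. If $u,v$ are quantified universally, it needs two copies of
$\eqv_1$, and hence $O(1)$ copies of the $\eta_i$. So its length is
$O(k^2+\log^{(h)}\ell)$.

For small $\varepsilon$ we get
$\ex{h}(\varepsilon|\phi|)\le\ex{h}(k^2)+\ell$. There are polynomially many
advice strings. For each of them we search for a clique by self-reduction, with
a time limit, and verify it. This is an FPT algorithm for Clique. \qed
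\end{proof}

\section{The Shape of a Hereditary Class}\label{sec:shape}

It remains to find the graphs $G_N$ in an arbitrary hereditary class.

\subsection{Bounded Shrub-depth}

A \emph{pattern} $P$ consists of a finite set $L$, a depth
$d(a)\in\mathbb N=\{0,1,\dots\}$ for each $a\in L$, and symmetric functions
$F_0,F_1,\ldots:L^2\to\{0,1\}$ with $F_i(a,b)=0$ unless $d(a),d(b)\ge i$. It
defines a possibly infinite graph $G(P)$ on the pairs $(a,\alpha)$ with
$\alpha\in\mathbb N^{d(a)}$. Distinct vertices $(a,\alpha)$ and $(b,\beta)$ are
adjacent when
\[ \sum_{j=0}^{|\alpha\wedge\beta|}F_j(a,b)\quad\mbox{is odd}, \]
where $|\alpha\wedge\beta|$ is the length of the longest common prefix. The
\emph{age} of $P$ is the class of finite induced subgraphs of $G(P)$.

The next lemma is an explicit form of a result of Bodor, Braunfeld and Hanson
\cite{BBH}, in which the infinite graphs are the $\omega$-categorical
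monadically stable ones studied by Lachlan \cite{Lac}. We give a direct proof.

\begin{lemma}\label{lem:cover}
A hereditary class $\C$ of bounded shrub-depth is the union of the ages of
finitely many patterns.
\end{lemma}

\begin{proof}
Let $\mathcal T\supseteq\C$ be the class of graphs with an $(H,1,m)$-model. It
is hereditary and well-quasi-ordered, so $\mathcal T\setminus\C$ has finitely
many minimal graphs. Hence for some $p\ge1$, a graph of $\mathcal T$ lies in
$\C$ whenever all its induced subgraphs on at most $p$ vertices do. Set all
thresholds to $p$.

For a type $\tau$ define a finite tree $\tau^*$ recursively. For a leaf type it
is a leaf of that sort. Otherwise, for each child type $\sigma$ with count
$i<p$, attach $i$ copies of $\sigma^*$ to a new root. For each child type with
count $p$, attach one copy by a \emph{starred} edge. Obtain $\tau^\omega$ by
recursively replacing the subtree at each starred edge by copies indexed by
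$\mathbb N$. By induction, $\tau^\omega$ has type $\tau$ and contains every
finite model of type $\tau$.

Let $G\in\C$ have a model with type $\tau$ and table $f$, and let $G^\omega$ be
the graph given by $\tau^\omega$ and $f$. It contains $G$ as an induced
subgraph. By Lemma~\ref{lem:small} and the choice of $p$, all its finite induced
subgraphs are in $\C$. There are finitely many pairs $(\tau,f)$, so it suffices
to write $G^\omega$ as $G(P)$.

Let $L$ be the set of leaves of $\tau^*$, and let $d(a)$ count the starred edges
above $a$. The leaves of $\tau^\omega$ are the pairs $(a,\alpha)$, where
$\alpha$ lists the chosen copies from the root down. The root paths of
$(a,\alpha)$ and $(b,\beta)$ separate at the first common starred edge where the
indices differ, or otherwise where the paths of $a$ and $b$ separate. So
adjacency is a symmetric function $g_j(a,b)$ of $a$, $b$ and
$j=|\alpha\wedge\beta|$; we set the unused values $g_{d(a)}(a,a)$ to $0$. Put
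$F_0=g_0$, and $F_j(a,b)=g_j(a,b)+g_{j-1}(a,b)\bmod2$ for
$1\le j\le\min(d(a),d(b))$. \qed
\end{proof}

A pattern may have levels that are invisible in its graph, and we now remove
them. For $i\ge1$, let $\Gamma_i$ be the graph on $\{a:d(a)\ge i\}$ in which
$a,b$ are adjacent if $F_j(a,b)=1$ for some $j\ge i$. Note that $\Gamma_{i+1}$
is a subgraph of $\Gamma_i$. A component $D$ of $\Gamma_i$ is \emph{idle} if
$F_i$ vanishes on $D^2$ and $d(a)>i$ for all $a\in D$. A pattern is
\emph{reduced} if no $\Gamma_i$ has an idle component.

\begin{lemma}\label{lem:reduce}
For every pattern $P$ there is a reduced pattern $P'$ with $G(P')\cong G(P)$.
\end{lemma}

\begin{proof}
Let $D$ be an idle component of $\Gamma_i$. For all $a\in D$, merge coordinates
$i$ and $i+1$ by one fixed bijection $\mathbb N^2\to\mathbb N$, so that $d(a)$
drops by one. On $D^2$ replace $F_j$ by $F_{j+1}$ for every $j\ge i$.

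Consider vertices $(a,\alpha)$ and $(b,\beta)$ with $a\in D$. If $b\notin D$,
then $F_j(a,b)=0$ for $j\ge i$. Their adjacency depends only on the first $i-1$
coordinates, which are unchanged. If $b\in D$, a common prefix of length less
than $i$ keeps its length, and any other becomes shorter by one. In the latter
case the sum loses only the term $F_i(a,b)=0$. So the graph is unchanged up to
isomorphism. As $\sum_ad(a)$ decreases, the process ends. \qed
\end{proof}

Let $h_P=\max_ad(a)$. If $h_P=0$ then $G(P)$ is finite. Otherwise let $c_P$ be
the largest order of a component of $\Gamma_{h_P}$. The next lemma shows that
this one pair controls both the upper and the lower bound.

\begin{lemma}\label{lem:pattern}
Let $P$ be reduced with $h_P\ge1$.
\begin{enumerate}
\item Every graph in the age of $P$ has an $(h_P,c_P,|L|)$-model.
\item The age of $P$ hosts every pair $(h,c)$ that is lexicographically at most
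$(h_P,c_P)$, with fixed FO formulas and no advice.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Start with the prefix tree of all tuples of length less than $h_P$. For each
$\alpha$ of length $h_P$ and each component $D$ of $\Gamma_{h_P}$, attach a leaf
with block $D\times\{\alpha\}$ to the longest proper prefix of $\alpha$. Each
vertex $(a,\alpha)$ with $d(a)<h_P$ forms its own block, at the end of a new path
from $\alpha$ down to depth $h_P$. Use $L$ as the set of sorts and put
$f(a,b,i)=\sum_{j\le i}F_j(a,b)\bmod2$. For vertices in different blocks, the
lowest common ancestor has depth $\min(|\alpha\wedge\beta|,h_P-1)$, and if
$|\alpha\wedge\beta|=h_P$ then $F_{h_P}(a,b)=0$. So this is a model of $G(P)$,
and we restrict it to the given subgraph.

\smallskip
2. Choose components $D_i$ of $\Gamma_i$ with
$D_1\supseteq\dots\supseteq D_{h_P}$ and $|D_{h_P}|=c_P$. For $a\in D_1$ let
$e(a)$ be the largest $i\le h$ with $a\in D_i$. Let $G_N$ be induced by the
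vertices $(a,\alpha)$ with $a\in D_1$ and
\[ \alpha_j<b_j\ \mbox{ for }j\le e(a),\qquad \alpha_j<c+2\ \mbox{ for }e(a)<j\le d(a). \]
Every coordinate has at least three possible values. The sort of a vertex
consists of $a$ and the coordinates after position $e(a)$, and has depth $e(a)$.
This identifies the vertex set with $W_N$. If $h=h_P$ there are $c_P\ge c$ sorts
of depth $h$, and if $h<h_P$ there are at least $c+2$. So we have an
$(h,c)$-frame, and $G_N$ is computable in polynomial time.

We define $\sim_i$ from the sort colors by induction on $i$. The relation
$\sim_0$ holds for all pairs. Let $u=(a,\alpha)$ and $v=(b,\beta)$ be distinct,
with $a,b\in D_i$. Call them \emph{$i$-adjacent} if
\[ \sum_{j=i}^{|\alpha\wedge\beta|}F_j(a,b)\quad\mbox{is odd}. \]
This sum differs from the one that defines adjacency by the terms $F_j(a,b)$
with $j<i$ and $u\sim_jv$. Hence $i$-adjacency is FO-definable. It implies
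$u\sim_iv$. It remains to show that any two vertices of an $i$-cell are joined
by at most $2|L|$ steps of $i$-adjacency, for then $\sim_i$ is FO-definable too.

Let $a,b\in D_i$ be distinct and adjacent in $\Gamma_i$, and take the least
$j\ge i$ with $F_j(a,b)=1$. Then $a$ and $b$ are in the same component of each
of $\Gamma_1,\dots,\Gamma_j$, so their first $j$ coordinates have the same
ranges in $G_N$. Thus for every vertex $(a,\alpha)$ there is a vertex
$(b,\beta)$ with $|\alpha\wedge\beta|=j$, and these two are $i$-adjacent. As
$D_i$ is connected, from any vertex of an $i$-cell we reach a vertex with any
prescribed first entry from $D_i$ in at most $|L|-1$ steps.

Now we use that $D_i$ is not idle. If some $a\in D_i$ has $d(a)=i$, then the
cell has only one vertex with first entry $a$, and we are done. Otherwise
$F_i(a,b)=1$ for some $a,b\in D_i$, possibly equal, both of depth greater than
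$i$. Given $(a,\alpha)$ and $(a,\alpha')$ in the cell, choose $(b,\beta)$ in the
cell with $\beta_{i+1}\notin\{\alpha_{i+1},\alpha'_{i+1}\}$. It is $i$-adjacent
to both. So $2(|L|-1)+2$ steps suffice. \qed
\end{proof}

\begin{theorem}\label{thm:bounded}
An infinite hereditary class of shape $(h,c)$ hosts and FO-hosts every pair up
to $(h,c)$. Every pair of positive integers is the shape of such a class.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:cover} and~\ref{lem:reduce}, the class is a finite union of
ages of reduced patterns. As it is infinite, some of them have $h_P\ge1$. Among
these take $P$ with the largest pair $(h_P,c_P)$. A model for a smaller pair can
be converted to one for a larger pair with boundedly many sorts, and finitely
many graphs always have $(1,1,m)$-models for some $m$. So the first part of
Lemma~\ref{lem:pattern} gives $(h,c)\le(h_P,c_P)$, and the second part applies.

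For the last statement, let $L$ have one element of each depth $1,\dots,h-1$ and
$c$ elements of depth $h$. Let $F_i(a,b)=1$ exactly when $i=\min(d(a),d(b))$.
This pattern is reduced and has $(h_P,c_P)=(h,c)$. By Lemma~\ref{lem:pattern}
and Corollary~\ref{cor:kernel}, its age has shape $(h,c)$. \qed
\end{proof}

\subsection{Unbounded Shrub-depth}

The half-graph of order $r$ has vertices $u_1,\dots,u_r,v_1,\dots,v_r$ and edges
$u_iv_j$ for $i\le j$. A \emph{flipped half-graph} is obtained by optionally
complementing the edges inside either side and between the sides. For a
symmetric $0/1$ matrix $F$ of order $r$, the \emph{flipped $pP_r$} with matrix
$F$ is obtained from $p$ disjoint $r$-vertex paths by complementing the
adjacency of any two vertices whose positions $j,j'$ on their paths have
$F(j,j')=1$.

M\"ahlmann \cite{Mah} proved that a class of unbounded shrub-depth has, for
every $r$, a flipped half-graph of order $r$ or a flipped $rP_r$ as an induced
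subgraph of one of its graphs. Undoing the flip with the help of reference paths
is also an idea from his paper.

\begin{theorem}\label{thm:unbounded}
A hereditary class $\C$ of unbounded shrub-depth hosts $(h,1)$ for every $h$,
and FO-hosts $(2,1)$.
\end{theorem}

\begin{proof}
By heredity, either $\C$ contains flipped half-graphs of all orders with the
same choice of complementations, or it contains a flipped $pP_r$ for all $p,r$.

\smallskip\noindent\emph{Half-graphs.}
Use two sorts of depth $h$, one for each side, and index each side by the tuples
$\alpha$ in lexicographic order. The sort colors allow us to undo the
complementations. The order of the tuples is then FO-definable from adjacency
and inclusion of neighborhoods. The $i$-cells are intervals of this order. Let a
color $Q_i$ mark every second one. Then $u\sim_iv$ exactly when all vertices
between $u$ and $v$, inclusive, agree on $Q_i$. This uses fixed FO formulas and
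no advice, so both claims hold.

\smallskip\noindent\emph{Paths.}
Use one sort of depth $h$ and let $r(N)=b_2\cdots b_h$. The advice for $M$ is
the matrix of a flipped $MP_{r(M)}$ in $\C$. For $N\le M$, its leading submatrix
gives a flipped $NP_{r(N)}$ in $\C$. Identify each path with a $1$-cell of
$W_N$, in lexicographic order, and mark four of the paths with four colors.

Given distinct $u,v$, choose two marked paths $R,R'$ that contain neither.
Choose $v'\in R'$ with the same neighbors in $R$ as $v$; the vertex in the same
position as $v$ is one such choice. For any choice, the positions of $v$ and
$v'$ have equal rows in $F$. So $u$ is adjacent to $v'$ exactly when the pair
$u,v$ was complemented. This defines the edges of the original paths in FO. Let
$Q_i$ mark every second $i$-cell along each path. Then $u\sim_iv$ exactly when
$u$ and $v$ lie on a subpath whose vertices agree on $Q_i$, which is expressible
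in MSO. So $\C$ hosts $(h,1)$.

\smallskip\noindent\emph{Paths in FO.}
Let $h=2$, so that $r(N)=b_2=\lceil\log N\rceil$. For each $r$ fix the matrix of
a flipped $rP_r$ in $\C$. Suppose first that these matrices have boundedly many
distinct rows. Then the advice can be written with $O(\log M)$ bits: the row
class of each position, and a table of bounded size. The relation $\sim_2$ is
equality, and $\sim_1$ says that the distance in the original paths is at most
$b_2$. The latter has an FO definition of length $O(\log b_2)$, since the
distance defined by a formula $\rho$ is doubled by
\[ \exists z\,\forall x\,\big((x=u\lor x=v)\to\rho(x,z)\big). \]

Suppose now that the number of distinct rows is unbounded. A $0/1$ matrix with
sufficiently many distinct rows contains, after permuting rows and columns, an
identity matrix, its complement or a full triangular matrix of any prescribed
order $p$ \cite{DOOV}. So we find positions $x_1,\dots,x_p$ and $y_1,\dots,y_p$
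such that $F(x_i,y_j)=1$ is equivalent to one of $i=j$, $i\ne j$ and $i\le j$.
By Ramsey's theorem we may also assume that $F(x_i,x_j)$ and $F(y_i,y_j)$ depend
only on whether $i=j$. One of the finitely many outcomes occurs for arbitrarily
large $p$, and we fix it.

Take $p\ge N(b_2+1)$. For each $i\le N$ choose $b_2$ vertices in position $x_i$
and one in position $y_i$, all on different paths. They form the $i$-th
$1$-cell, with a sort of depth $2$ and a sort of depth $1$ respectively. The
induced graph is determined by $N$ and the fixed outcome, so no advice is
needed. The vertex in position $y_i$ is FO-definable from any vertex chosen in
position $x_i$. Among the vertices of depth $1$ it is, in the three cases, the
only neighbor, the only non-neighbor, and the neighbor whose set of neighbors of
depth $2$ is smallest under inclusion. This defines $\sim_1$, and $\sim_2$ is
equality on the sort of depth $2$. \qed
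\end{proof}

\subsection{The Classification}

\begin{theorem}\label{thm:main}
Assume the ETH and let $\C$ be an infinite hereditary class.
\begin{enumerate}
\item If $\C$ has shape $(h,c)$, then for some constant $C$, MSO model checking
on uncolored graphs from $\C$ has dependence $\ex{h+1}(cq+C)$ but not
$\ex{h+1}(cq-C)$. On colored graphs the optimal dependence on the length is
$\ex{h+1}(\Theta(|\phi|))$.
\item If $\C$ has unbounded shrub-depth, there is no elementary dependence on
$q$ for uncolored graphs, and none on $|\phi|$ for colored graphs.
\end{enumerate}
Assuming EXP$\neq$NEXP instead, there is an elementary dependence on $|\phi|$
for uncolored graphs if and only if $\C$ has bounded shrub-depth.
\end{theorem}

\begin{proof}
The upper bounds are Corollary~\ref{cor:upper}. The lower bounds in 1 follow
from Theorems~\ref{thm:eth} and~\ref{thm:bounded}. For unbounded shrub-depth,
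Theorem~\ref{thm:unbounded} lets us apply Theorems~\ref{thm:eth}
and~\ref{thm:short}(a) with arbitrarily large $h$. \qed
\end{proof}

We can now say exactly how far the meta-theorems for vertex cover extend.

\begin{corollary}\label{cor:frontier}
Under the ETH, the following are equivalent for an infinite hereditary class
$\C$.
\begin{enumerate}
\item $\C$ has shape $(1,c)$ for some $c$.
\item MSO on uncolored graphs from $\C$ has dependence $2^{2^{q^{O(1)}}}$.
\item MSO on colored graphs from $\C$ has dependence $2^{2^{|\phi|^{O(1)}}}$.
\item FO on colored graphs from $\C$ has dependence $2^{|\phi|^{O(1)}}$.
\end{enumerate}
Moreover, MSO on uncolored graphs has dependence $2^{O(2^q)}$ if $\C$ has
bounded neighborhood diversity, and otherwise not even $2^{o(4^q)}$. Assuming
EXP$\neq$NEXP instead, 1 is equivalent to dependence $2^{2^{O(|\phi|)}}$ for MSO
on uncolored graphs.
\end{corollary}

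\begin{proof}
The algorithms are Theorem~\ref{thm:fo} and Corollary~\ref{cor:upper}. If 1
fails, then $\C$ hosts and FO-hosts $(2,1)$, so Theorems~\ref{thm:eth},
\ref{thm:short} and~\ref{thm:folower} apply. Bounded neighborhood diversity is
the same as shape $(1,1)$. Every other class hosts $(1,2)$ or $(2,1)$, and
Theorem~\ref{thm:eth}(a) excludes $2^{o(4^q)}$. \qed
\end{proof}

\section{Conclusions and Open Problems}

Whenever MSO model checking on an infinite hereditary class has an elementary
dependence, two integers determine that dependence up to an additive constant at
the top of the tower. Neighborhood diversity, which Lampis introduced as the
natural reach of his method, is exactly the first step of this scale.

Several questions remain. For $h\ge2$, the sharp bound in terms of the total
number of quantifiers on uncolored graphs uses (U), and we do not know whether a
more standard assumption suffices. For FO logic we have determined the height of
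the tower on colored graphs of bounded shrub-depth and the limit of singly
exponential algorithms, but not the optimal bound on the remaining classes.
Finally, we have not treated quantification over edge sets. One can ask whether
a similar pair of integers governs that logic on hereditary classes of bounded
tree-depth.

\end{document}
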